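\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assertion}[theorem]{Assertion}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\B{\mathbb{B}}
\def\esf{\mathbb{S}}
\def\ve{\varepsilon}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title{A quadratic bound on the genus of dense embedded\\ minimal surfaces with coherent sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By the area estimate of Choi and Wang, a closed embedded minimal surface that is $\ve$-dense in a closed three-manifold of positive Ricci curvature has genus at least of order $\ve^{-1}$. We improve this order to $\ve^{-2}$ when the almost flat sheets of the surface can be co-oriented so that nearby sheets point in the same direction. Lawson's surfaces satisfy this condition and show that the exponent $2$ is optimal. Whether the condition can be removed is left open.
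\end{abstract}

\section{Introduction}
Let $N$ be a closed, connected, oriented Riemannian three-manifold. A closed embedded minimal surface $M\subset N$ is {\it $\ve$-dense} if every point of $N$ is at distance at most $\ve$ from $M$. This paper is concerned with how much topology a surface needs in order to be $\ve$-dense.

Suppose that $N$ has positive Ricci curvature and that $M$ is orientable of genus $g$. The eigenvalue estimates of Choi and Wang~\cite{cw} and of Yang and Yau~\cite{yy} give
\begin{equation}\label{eq:cw}
\Area(M)\leq C(g+1),
\end{equation}
where $C$ depends only on $N$; see also Choi and Schoen~\cite{cs}. By the monotonicity formula, an $\ve$-dense surface has area at least of order $\ve^{-1}$, so its genus is at least of that order. Refinements of the eigenvalue estimate in the round sphere, such as~\cite{dss,zh}, affect only the constant in~(\ref{eq:cw}), and the same would be true of a proof of Yau's first eigenvalue conjecture. In the other direction, Lawson's surface $\xi_{m-1,m-1}\subset\esf^3$ is $\frac{\pi}{m}$-dense and has genus $(m-1)^2$, see~\cite{la}. This leaves the following question.

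\begin{problem}\label{prob}
If $N$ has positive Ricci curvature, does every $\ve$-dense, closed, embedded minimal surface in $N$ have genus at least of order $\ve^{-2}$?
\end{problem}

We do not settle Problem~\ref{prob} in full. We answer it affirmatively under an orientability condition, which we now describe. Let $A$ be the second fundamental form of $M$, and let $D(p,r)$ be the intrinsic open ball in $M$ with center $p$ and radius $r$. Tangent vectors to $N$ at nearby points are compared by parallel transport.

\begin{definition}\label{def:coh}
Let $0<\ve\leq\rho$. The {\it flat part} of $M$ is the open set
\[
G=\{p\in M \mid |A|<1/\rho \text{ on } \overline{D}(p,\rho)\}.
\]
Given a continuous unit normal field $\nu$ on $G$, let
\[
I(\nu)=\{p\in G\mid \langle\nu(p),\nu(q)\rangle\leq 0 \text{ for some } q\in G \text{ with } \dist_N(p,q)\leq 2\ve\}.
\]
We call $M$ {\it $(\ve,\rho)$-coherent} if $I(\nu)=\varnothing$ for some such $\nu$.
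\end{definition}

When $\rho/\ve$ is large, embeddedness forces the tangent planes at nearby points of $G$ to be almost parallel (Lemma~\ref{lem:sheets}). Coherence therefore asks only for a consistent choice of sign on the components of $G$. The field $\nu$ need not extend to $M$. We make no assumption on the area of $M$, on the spacing between its sheets, or on the geometry of $M\setminus G$.

Our main estimate holds without any condition on the curvature of $N$.

\begin{theorem}\label{thm1}
Suppose that $H^1(N;\R)=0$. Then there exist $c,r_0>0$ and $K_0\geq 1$, depending only on $N$, with the following property. Let $0<K_0\ve\leq\rho\leq r_0$, and let $M\subset N$ be an $\ve$-dense, closed, embedded minimal surface. Then every continuous unit normal field $\nu$ on the flat part of $M$ satisfies
\[
\rho^2\int_M|A|^2+\Area(I(\nu))\geq c .
\]
\end{theorem}

Some hypothesis on $N$ is needed, as one sees from a union of many parallel totally geodesic tori in a flat three-torus.

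If $N$ has positive Ricci curvature, then $H^1(N;\R)=0$. In this case the Gauss equation, the Gauss--Bonnet formula and~(\ref{eq:cw}) give $\int_M|A|^2\leq C(g+1)$. Hence Theorem~\ref{thm1} has the following consequence.

\begin{theorem}\label{thm2}
Suppose that $N$ has positive Ricci curvature. Let $K\geq K_0$ and $0<\ve\leq r_0/K$. If a closed, orientable, embedded minimal surface $M\subset N$ of genus $g$ is $\ve$-dense and $(\ve,K\ve)$-coherent, then
\[
g+1\geq \frac{c'}{K^2\ve^2},
\]
where $c'>0$ depends only on $N$. In particular, if also $\Area(M)\leq\Lambda/\ve$, then $\Area(M)\leq \Lambda K\sqrt{(g+1)/c'}$.
\end{theorem}

The exponent of $\ve$ is optimal among the surfaces to which Theorem~\ref{thm2} applies.

\begin{proposition}\label{prop:lawson}
Fix $K$ sufficiently large. Then for all sufficiently large $m$, the Lawson surface $\xi_{m-1,m-1}$ is $\ve$-dense and $(\ve,K\ve)$-coherent for $\ve=\pi/m$. Its genus satisfies $g+1\leq\pi^2\ve^{-2}$.
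\end{proposition}

The model for the proof of Theorem~\ref{thm1} is a classical argument about foliations. The unit normal to a co-oriented minimal foliation is divergence free (Sullivan~\cite{su}, Harvey and Lawson~\cite{hl}). Consequently, the closed current that Ruelle and Sullivan~\cite{rs} attach to a transverse invariant measure cannot be exact. We make this argument quantitative for a single surface with many handles.

For surfaces of bounded genus, convergence to laminations and foliations was studied by Colding and Minicozzi~\cite{cm}, and by Meeks, P\'erez and Ros~\cite{mpr} in their work on parking garage structures. The genus is unbounded in our setting, and we do not use those results.

\section{Preliminaries.}\label{secprelim}
Throughout the paper, $c$ and $C$ denote positive constants that depend only on $N$ and may change from line to line. We will decrease $r_0$ and increase $K_0$ finitely many times; this does not affect constants already chosen. We write $\B(x,r)$ for the open ball in $N$ with center $x$ and radius $r$, and $dA$ for the area measure of $M$.

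A {\it foot} of a point $z\in N$ is a point of $M$ nearest to $z$. We will use three standard facts about a closed embedded minimal surface $M\subset N$.

\begin{enumerate}[(A1)]
\item {\it There exists $c_1>0$ such that if $r\leq r_0$ and $\int_{D(p,r)}|A|^2\leq c_1$, then $|A|<1/r$ on $D(p,r/2)$.} This is the intrinsic form of the curvature estimate of Choi and Schoen~\cite{cs}. In this situation the disk contains a graph of radius comparable to $r$, so $\Area(D(p,r))\geq cr^2$.

\item {\it If $M$ is $\ve$-dense, $\ve\leq r_0$ and $F\subset M$ is measurable, then the set of points of $N$ with a foot in $F$ has volume at most $4\ve\Area(F)$.} Indeed, as $M$ is minimal, the comparison theorem of Heintze and Karcher~\cite{hk} bounds the Jacobian of the normal exponential map by $2$ up to the cut locus.

\item {\it The cut point of $M$ along a normal geodesic is either a focal point, or is joined to $M$ by a second minimizing geodesic.} In the second case, if its distance to $M$ is less than the injectivity radius of $N$, then it has at least two feet.
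\end{enumerate}

The next lemma describes the flat part of $M$ on the scale $\ve$. It does not require $M$ to be $\ve$-dense.

\begin{lemma}\label{lem:sheets}
Given $\tau\in(0,\frac1{100}]$, the following holds whenever $\rho$ and $\ve/\rho$ are sufficiently small in terms of $\tau$ and $N$. For each $x\in N$ there are normal coordinates $(y_1,y_2,y_3)$ centered at $x$ such that, with
\[
Z=\{y_1^2+y_2^2<(10\ve)^2,\ |y_3|<10\ve\},
\]
every $p\in G\cap\B(x,5\ve)$ has these two properties.
\begin{enumerate}
\item The component $S_p$ of $M\cap Z$ through $p$ is a graph over the whole disk $\{y_1^2+y_2^2<(10\ve)^2\}$, with gradient at most $\tau$.
\item For each $z\in\B(x,5\ve)$, the function $\dist_N(z,\cdot)^2$ on $S_p$ has positive definite Hessian in the coordinates $(y_1,y_2)$. In particular, $z$ has at most one foot on $S_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a sequence of such configurations with $\rho\to0$ and $\ve/\rho\to0$, and rescale by $1/\ve$. The ambient metrics converge to the Euclidean metric. For any choice of points $p\in G\cap\B(x,5\ve)$, the rescaled disks $D(p,\rho)$ have radii tending to infinity and second fundamental forms tending to zero. A subsequence therefore converges smoothly, as pointed immersions, to a plane.

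Any two planes obtained in this way along the same subsequence are parallel or equal, since a transverse intersection would contradict that $M$ is embedded. Choose the coordinates so that the tangent plane at one point of $G\cap\B(x,5\ve)$ is horizontal. Then all the limit planes are horizontal, and both properties follow.
\end{proof}

We call the graphs $S_p$ the {\it flat sheets} in $Z$. There are finitely many of them. Each one separates $Z$, and distinct sheets are disjoint, so they are ordered by height.

\begin{remark}
Suppose that $N$ carries a continuous unit vector field $X$ that varies by less than $\frac1{10}$ over distances $2\ve$, and whose normal component along $G$ has length at least $\frac12$. Choosing $\nu$ with $\langle\nu,X\rangle>0$, we see from Lemma~\ref{lem:sheets} that $M$ is coherent. This covers surfaces built from sheets almost orthogonal to $X$ and joined by catenoidal necks or helicoidal columns, regardless of the number and position of the necks and columns.
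\end{remark}

\section{The proof of Theorem~\ref{thm1}.}\label{secproof}
Let $M$, $\ve$, $\rho$ and $\nu$ be as in the statement, with $K_0$ and $r_0$ chosen so that Lemma~\ref{lem:sheets} holds for $\tau=\frac1{100}$. Set
\[
\lambda=\rho^2\int_M|A|^2,\qquad E=\lambda+\Area(I(\nu))+\ve .
\]
We may assume that $\lambda\leq1$. It suffices to prove that $E\geq c$, because the term $\ve$ can then be absorbed by decreasing $r_0$.

\subsection{Sketch of the argument.}
We first show that the part of $M$ that is not flat has area $O(\lambda)$. Next we match each sheet with the following one, by pairing points that have the same cut point. Since $M$ is minimal, this matching preserves area up to a total error $O(E)$, however many sheets there are. It follows that a bounded function with small gradient on $N\setminus M$ cannot increase much, on average, as one crosses $M$ in the direction $\nu$.

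We then cut off the part of $M$ that is not flat, and use $H^1(N;\R)=0$ to construct a function that counts the remaining sheets. Truncating this function gives a bounded function of the above type. The density of $M$ forces its total variation to be large, and comparing the two estimates gives $E\geq c$.

\subsection{Controlling the part that is not flat.}
Let $H=\{p\in M\mid |A|(p)\geq1/\rho\}$, and let $H_r$ be its closed intrinsic $r$-neighborhood. Thus $M\setminus G=H_\rho$.

\begin{lemma}\label{lem:size}
$\Area(H_{3\rho})\leq C\lambda$. Furthermore, $H_\rho$ can be covered by at most $C\lambda/\ve^2$ intrinsic disks of radius $2\ve$.
\end{lemma}

\begin{proof}
Let $p_1,\ldots,p_n$ be a maximal collection of points of $H$ at mutual intrinsic distances at least $2\rho$. The disks $D(p_i,\rho)$ are disjoint, and by (A1) the integral of $|A|^2$ over each of them exceeds $c_1$. Hence $n\rho^2\leq C\lambda$. By maximality, $H_{3\rho}\subset U:=\bigcup_iD(p_i,5\rho)$.

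We estimate the area of $U$ in geodesic parallel coordinates, as in the classical work of Hartman~\cite{ha}. Given a unit vector tangent to $M$ at some $p_i$, let $\ell\leq5\rho$ be the largest length for which the corresponding geodesic realizes the distance to $\{p_1,\ldots,p_n\}$. The area element $j(t)$ of polar coordinates is positive on $(0,\ell)$, and
\[
j''=-K_Mj,\qquad j(0)=0,\qquad j'(0)=1,
\]
where $K_M$ is the Gaussian curvature. Writing $K_M^-=\max\{-K_M,0\}$, we get
\[
j(t)\leq t\left(1+\int_0^\ell K_M^-\,j\right),\qquad 0\leq t\leq\ell .
\]
Integrating in $t$ and over all the initial vectors,
\[
\Area(U)\leq\frac{25\rho^2}{2}\left(2\pi n+\int_UK_M^-\right).
\]
The Gauss equation gives $K_M^-\leq\frac12|A|^2+C$. Therefore $\Area(U)\leq C\lambda+C\rho^2\Area(U)$, which proves the first statement for $r_0$ small.

For the second statement, take a maximal collection of points $q_i\in H_\rho$ at mutual intrinsic distances at least $2\ve$. The disks $D(q_i,2\ve)$ cover $H_\rho$, while the disks $D(q_i,\ve)$ are disjoint and lie in $H_{3\rho}$. By (A1), each $D(q_i,\ve)$ has area at least $c\ve^2$, or else the integral of $|A|^2$ over it exceeds $c_1$. Thus the number of points is at most $C\lambda/\ve^2+C\lambda/\rho^2\leq C\lambda/\ve^2$.
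\end{proof}

\subsection{Matching consecutive sheets.}
For $p\in G$, let $\gamma_p(t)=\exp_p(t\nu(p))$, and define
\[
t^\pm(p)=\sup\{t>0\mid\dist_N(\gamma_p(\pm t),M)=t\},\qquad z^\pm(p)=\gamma_p(\pm t^\pm(p)).
\]
The points $z^\pm(p)$ are the cut points of $M$ on the two sides of $p$. As $M$ is embedded and $\ve$-dense, $0<t^\pm(p)\leq\ve$.

Let $J(p,t)$ be the Jacobian of the map $(p,t)\mapsto\gamma_p(t)$. The function $\partial_t\log J$ is the trace of the shape operator of the parallel surface at distance $t$, and it vanishes at $t=0$ because $M$ is minimal. Since $\ve|A|(p)\leq1/K_0$, the Riccati equation bounds this shape operator by $C(1+|A|(p))$ for $|t|\leq\ve$. It then bounds $|\partial_t^2\log J|$ by $C(1+|A|^2(p))$. Consequently,
\begin{equation}\label{eq:J}
|J(p,t)-1|\leq Ct^2\left(1+|A|^2(p)\right)\leq\tfrac12\qquad\text{for }p\in G,\ |t|\leq\ve .
\end{equation}
In particular $z^\pm(p)$ is not focal along $\gamma_p$, and by (A3) it has at least two feet.

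The map $(p,t)\mapsto\gamma_p(t)$ is injective on the set where $-t^-(p)<t<t^+(p)$. Hence every measurable function $f\geq0$ on $N$ satisfies
\begin{equation}\label{eq:fubini}
\int_G\int_{-t^-(p)}^{t^+(p)}f(\gamma_p(t))\,dt\,dA\leq2\int_Nf .
\end{equation}
Put $J^\pm(p)=J(p,\pm t^\pm(p))$. From~(\ref{eq:J}), and from~(\ref{eq:fubini}) with $f=1$, we obtain
\begin{equation}\label{eq:Jint}
\int_G|J^\pm-1|\,dA\leq C\ve^2\int_M|A|^2+C\ve\int_Gt^\pm\,dA\leq C(\lambda+\ve).
\end{equation}

Let $P$ be the set of points $z\in N\setminus M$ that have exactly two feet $p,q$, both in $G$, with $z=z^+(p)=z^-(q)$. Let $G^+$ be the set of points $p$ that occur in this way, and let $G^-$ be the set of points $q$. Then $z^\pm\colon G^\pm\to P$ are bijections.

\begin{lemma}\label{lem:match}
For every bounded Borel function $u$ on $P$,
\[
\int_{G^+}u(z^+)\,J^+\,dA=\int_{G^-}u(z^-)\,J^-\,dA .
\]
\end{lemma}

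\begin{proof}
Let $z\in P$ have feet $p,q$ as above. Let $d_1$ and $d_2$ be the distance functions to small neighborhoods in $G$ of $p$ and $q$, respectively. As $z$ is not focal along either segment, $d_1$ and $d_2$ are smooth near $z$. Their gradients are distinct unit vectors, and $\dist_N(\cdot,M)=\min\{d_1,d_2\}$ near $z$. Hence $P$ coincides near $z$ with the smooth surface $\{d_1=d_2\}$, whose unit normal $n$ is parallel to $\nabla d_1-\nabla d_2$. In particular,
\[
|\langle\nabla d_1,n\rangle|=|\langle\nabla d_2,n\rangle|\neq0 .
\]

Locally, $z^+$ parametrizes $P$ as a graph along the integral curves of $\nabla d_1$. It therefore carries the measure $J^+dA$ to $|\langle\nabla d_1,n\rangle|$ times the area measure of $P$. Likewise, $z^-$ carries $J^-dA$ to $|\langle\nabla d_2,n\rangle|$ times the area measure of $P$. These two measures on $P$ are equal.
\end{proof}

\begin{lemma}\label{lem:unmatched}
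$\Area(G\setminus G^\pm)\leq\Area(I(\nu))+C\lambda$.
\end{lemma}

\begin{proof}
Replacing $\nu$ by $-\nu$ exchanges $G^+$ and $G^-$, so we only consider $G^+$.

\begin{assertion}\label{ass}
If $p\in G\setminus I(\nu)$ and all the feet of $z=z^+(p)$ lie in $G$, then $p\in G^+$.
\end{assertion}

\noindent{\it Proof of the assertion.}
Apply Lemma~\ref{lem:sheets} with center $z$. Each foot of $z$ lies on a flat sheet, and distinct feet lie on distinct sheets. The segment from $z$ to a foot lies in $Z$ and meets $M$ only at its endpoint. Since each sheet separates $Z$, at most one foot lies on a sheet above $z$, and at most one on a sheet below $z$. As $z$ has at least two feet, it has exactly two, $p$ and $q$, and it lies between $S_p$ and $S_q$.

Suppose, without loss of generality, that $S_p$ is the lower sheet. Then $\nu(p)$ points almost vertically upwards. Since $\dist_N(p,q)\leq2\ve$ and $p\notin I(\nu)$, so does $\nu(q)$. Thus the segment from $q$ to $z$ starts in the direction $-\nu(q)$. As $z$ has two feet, it is the cut point along this segment. Hence $z=z^-(q)$, which proves the assertion.
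\medskip

It remains to bound the area of the set of points $p\in G$ for which $z^+(p)$ has a foot in $H_\rho$. Let $D=D(x,2\ve)$ be one of the disks given by Lemma~\ref{lem:size}, and apply Lemma~\ref{lem:sheets} with center $x$. The set $D$ is connected and contained in $M\cap Z$. So for each flat sheet, $D$ lies in it, above it or below it.

Suppose that $p\in G$ and that $z^+(p)$ has a foot $q\in D$. Then $p\in\B(x,5\ve)$. The broken geodesic from $q$ to $p$ through $z^+(p)$ lies in $Z$ and meets $M$ only at its endpoints. Therefore $S_p$ is the flat sheet containing $D$, the first flat sheet above $D$, or the first flat sheet below $D$. These at most three sheets have total area at most $C\ve^2$. Summing over the at most $C\lambda/\ve^2$ disks proves the lemma.
\end{proof}

Let $u$ be a bounded, locally Lipschitz function on $N\setminus M$ with $\int_{N\setminus M}|\nabla u|<\infty$. By~(\ref{eq:fubini}), the limits $u^\pm(p)=\lim_{t\to0^\pm}u(\gamma_p(t))$ exist for almost every $p\in G$. They are the two traces of $u$ on $G$. We write $[u]=u^+-u^-$.

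\begin{proposition}\label{prop:jump}
Every such function $u$ satisfies
\[
\int_G[u]\,dA\leq CE\sup|u|+2\int_{N\setminus M}|\nabla u| .
\]
\end{proposition}

\begin{proof}
For almost every $p\in G$,
\[
[u](p)\leq u(z^+(p))-u(z^-(p))+\int_{-t^-(p)}^{t^+(p)}|\nabla u|(\gamma_p(t))\,dt .
\]
By~(\ref{eq:fubini}), the integral over $G$ of the last term is at most $2\int_{N\setminus M}|\nabla u|$. By~(\ref{eq:Jint}) and Lemma~\ref{lem:unmatched},
\[
\left|\int_Gu(z^\pm)\,dA-\int_{G^\pm}u(z^\pm)\,J^\pm\,dA\right|\leq CE\sup|u| .
\]
The two integrals over $G^+$ and $G^-$ are equal by Lemma~\ref{lem:match}, and the proposition follows.
\end{proof}

\subsection{Counting the sheets.}
Define a Lipschitz function $\eta\colon M\to[0,1]$ by
\[
\eta=\min\left\{1,\max\left\{0,\tfrac1\rho\dist_M(\cdot,H)-2\right\}\right\},
\]
with $\eta=1$ on any component of $M$ disjoint from $H$. Then $\eta$ has compact support in $G$, and $\eta=1$ outside $H_{3\rho}$. By Lemma~\ref{lem:size},
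\begin{equation}\label{eq:eta}
\int_M|\nabla\eta|\,dA\leq C\lambda/\rho .
\end{equation}
The next lemma is the only place where we use that $H^1(N;\R)=0$. For the basic properties of functions of bounded variation, see~\cite{afp}.

\begin{lemma}\label{lem:count}
There is a function $s\in BV(N)$, smooth on $N\setminus M$, such that:
\begin{enumerate}
\item $[s]=\eta$ almost everywhere on $G$, and $s$ has no jump across $M\setminus G$.
\item $\int_{N\setminus M}|\nabla s|\leq C\lambda/\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha=\eta\,\nu^\flat\,dA$, viewed as a $1$-form on $N$ whose coefficients are measures. Orient $G$ by $\nu$. For a smooth vector field $Y$ on $N$, Stokes' theorem gives
\[
\left|\int_G\eta\,\langle\curl Y,\nu\rangle\,dA\right|
=\left|\int_Gd\eta\wedge Y^\flat\right|\leq\sup|Y|\int_M|\nabla\eta|\,dA .
\]
By~(\ref{eq:eta}), $d\alpha$ is a measure of total mass at most $C\lambda/\rho$.

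Let $\mathcal G$ be the Green operator of the Hodge Laplacian of $N$. As $N$ has no nonzero harmonic $1$-forms, the Hodge decomposition of $\alpha$ is
\[
\alpha=ds+a,\qquad s=d^*\mathcal G\alpha,\qquad a=d^*\mathcal G\,d\alpha .
\]
The kernel of $d^*\mathcal G$ is smooth off the diagonal and bounded by $C\dist_N(x,y)^{-2}$, see~\cite{dr}. This bound is integrable in $x$, uniformly in $y$. Hence $s$ and $a$ are integrable on $N$ and smooth on $N\setminus M$, and $\int_N|a|\leq C\lambda/\rho$.

Thus $ds=\alpha-a$ is a finite measure, with singular part $\alpha$ and absolutely continuous part $-a$. Both statements follow.
\end{proof}

\subsection{The final estimate.}
Let $V=\Vol(N)$. After adding a constant to $s$, we may assume that the sets $\{s>0\}$ and $\{s<0\}$ both have volume at most $V/2$. Put $T=1/\rho$, which we may assume is at least $4$, and let
\[
u=\max\{-T,\min\{s,T\}\}.
\]
Then $u\in BV(N)$, $|\nabla u|\leq|\nabla s|$ almost everywhere, $[u]\geq0$ on $G$, and $u$ has no jump across $M\setminus G$. By Proposition~\ref{prop:jump} and Lemma~\ref{lem:count}, the total variation of $u$ satisfies
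\begin{equation}\label{eq:upper}
|Du|(N)=\int_G[u]\,dA+\int_{N\setminus M}|\nabla u|\leq CET+\frac{C\lambda}{\rho}\leq\frac{CE}{\rho}.
\end{equation}

\begin{lemma}\label{lem:lower}
$|Du|(N)\geq c/\rho$.
\end{lemma}

\begin{proof}
First suppose that $\{|s|\geq T/2\}$ has volume at least $V/4$. Zero is a median of $u$, so the Poincar\'e inequality in $BV(N)$ gives
\[
C\,|Du|(N)\geq\int_N|u|\geq\frac{TV}{8},
\]
and the lemma holds in this case.

Now suppose that $\{|s|<T/2\}$ has volume at least $3V/4$. Let $F_0$ be the union of $H_{3\rho}$, the null set of points of $G$ where the equality $[s]=\eta$ fails, and the set of points $p\in G$ with
\[
\int_{-t^-(p)}^{t^+(p)}|\nabla s|(\gamma_p(t))\,dt\geq\frac T4 .
\]
By Lemma~\ref{lem:size}, Lemma~\ref{lem:count} and~(\ref{eq:fubini}), $\Area(F_0)\leq C\lambda\leq C$. By (A2), the points with a foot in $F_0$ fill a volume of at most $C\ve$, which is less than $V/4$ for $r_0$ small.

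Hence there is a set of volume at least $V/2$ consisting of points $x\in N\setminus M$ that satisfy $|s(x)|<T/2$ and have no foot in $F_0$. Integrating $\nabla s$ along the segment from such an $x$ to one of its feet, we see that this foot belongs to
\[
F=\left\{p\in G\setminus F_0\ \middle|\ \min\{|s^+(p)|,|s^-(p)|\}\leq\tfrac34T\right\}.
\]
By (A2) again, $\Area(F)\geq V/(8\ve)$.

On $F$ we have $[s]=1$. Since $T\geq4$, both traces of $s$ lie in $[-T,T]$ there, and so $[u]=1$ on $F$. Therefore $|Du|(N)\geq V/(8\ve)\geq V/(8\rho)$.
\end{proof}

Inequality~(\ref{eq:upper}) and Lemma~\ref{lem:lower} give $E\geq c$. This completes the proof of Theorem~\ref{thm1}. \hfill$\Box$

\section{The proof of Proposition~\ref{prop:lawson}.}\label{seclawson}
Write the points of $\esf^3\subset\C^2$ as $(z,w)=(e^{i\alpha}\cos r,\,e^{i\beta}\sin r)$, with $0\leq r\leq\pi/2$. For $0<r<\pi/2$ we have the orthonormal frame
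\[
e_r=(-e^{i\alpha}\sin r,\,e^{i\beta}\cos r),\qquad e_\alpha=(ie^{i\alpha},0),\qquad e_\beta=(0,ie^{i\beta}).
\]
The field $e_\alpha$ is also defined at $r=0$, and $e_\beta$ is also defined at $r=\pi/2$.

The surface $M=\xi_{m-1,m-1}$ is embedded, has genus $(m-1)^2$, and in suitable coordinates has the following properties; see Lawson~\cite{la} and Kapouleas and Wiygul~\cite{kw}.
\begin{enumerate}[(B1)]
\item For all integers $j,k$, it contains the great circle through $(e^{i\pi j/m},0)$ and $(0,e^{i\pi k/m})$.
\item For every integer $j$, it is invariant under the reflections
\[
(z,w)\mapsto(e^{i\pi(2j+1)/m}\,\overline z,\,w),\qquad (z,w)\mapsto(z,\,e^{i\pi(2j+1)/m}\,\overline w).
\]
Hence it is invariant under the rotations of either factor by multiples of $2\pi/m$.
\end{enumerate}

Let $\ve=\pi/m$. Any point can be moved onto one of the circles in (B1) by changing each of $\alpha$ and $\beta$ by at most $\ve/2$. Thus $M$ is $\ve$-dense, and $g+1\leq m^2=\pi^2\ve^{-2}$.

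Let $G$ be the flat part of $M$ for $\rho=K\ve$. It is invariant under the symmetries of $M$. Below, $o(1)$ denotes a quantity that can be made arbitrarily small, uniformly on $G$, by taking $K$ large and then $m$ large. Lemma~\ref{lem:sheets}, applied with $100\ve$ in place of $\ve$, gives:
\begin{enumerate}[($\star$)]
\item Unit normals at two points of $G$ at distance at most $300\ve$ agree up to sign and an error $o(1)$, as vectors in $\C^2$.
\end{enumerate}
Let $p\in G$, and let $n$ be a unit normal to $M$ at $p$.

Suppose first that $r(p)\leq100\ve$. Rotate the second factor by the multiple of $2\pi/m$ nearest to $\pi/2$. This moves $p$ by at most $200\ve$, so $(\star)$ shows that the second component of $n$ is $o(1)$. As $n$ is tangent to $\esf^3$, we get $n=\pm e_\alpha+o(1)$. In the same way, $n=\pm e_\beta+o(1)$ if $r(p)\geq\frac\pi2-100\ve$.

For the remaining values of $r(p)$, write $n=a_1e_r+a_2e_\alpha+a_3e_\beta$. One of the reflections in (B2) fixes $r$ and $\beta$, changes $\alpha(p)$ by at most $\ve$, and changes the components of $n$ to $(a_1,-a_2,a_3)$. Another fixes $r$ and $\alpha$, changes $\beta(p)$ by at most $\ve$, and changes the components to $(a_1,a_2,-a_3)$. The frames at the two image points differ from the frame at $p$ by $O(\ve)$. By $(\star)$, each of these two triples equals $\pm(a_1,a_2,a_3)+o(1)$. Hence $n$ is within $o(1)$ of one of $\pm e_r$, $\pm e_\alpha$, $\pm e_\beta$.

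The first possibility cannot occur. One of the circles in (B1) passes within distance $\ve$ of $p$, with direction $e_r(p)+O(\ve)$. If $n=\pm e_r+o(1)$, this circle would cross the flat sheet through $p$ transversely. That is impossible, since the circle lies in the embedded surface $M$.

We conclude that each $p\in G$ has a unique unit normal $\nu(p)$ satisfying one of the following:
\begin{enumerate}[(C1)]
\item $\nu(p)=e_\alpha+o(1)$ and $r(p)<\frac\pi2-100\ve$.
\item $\nu(p)=e_\beta+o(1)$ and $r(p)>100\ve$.
\end{enumerate}
The field $\nu$ is continuous on $G$.

Finally, let $p,q\in G$ be at distance at most $2\ve$. The vectors $e_\alpha$ and $e_\beta$ lie in orthogonal factors of $\C^2$, so by $(\star)$ the points $p$ and $q$ are in the same case. In case (C2), the bound $r>100\ve$ gives $|e_\beta(p)-e_\beta(q)|<\frac1{10}$. In case (C1), the same estimate holds for $e_\alpha$. In both cases $\langle\nu(p),\nu(q)\rangle>0$. Hence $I(\nu)=\varnothing$, and the proposition is proved. \hfill$\Box$

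\end{document}
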